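# Disorder-enhanced and maximal magnetocaloric effect in frustrated cluster spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that random couplings between frustrated antiferromagnetic Ising clusters enhance the magnetocaloric effect above the freezing temperature, and that the released entropy can approach the thermodynamic maximum. For triangular clusters of any size $n\ge6$, weak disorder makes the low-field entropy change strictly larger than that of decoupled clusters throughout the paramagnetic phase. We give the enhancement factor in closed form. Just above freezing it equals 2.45 for the six-site triangle, and it grows as $2n/3$ in a family of rings of triangles that begins with this cluster. For suitable clusters with zero ground-state moment, an arbitrarily weak field releases a finite entropy just above a positive freezing temperature. For explicit clusters this entropy is as close as desired to $\ln2$ per spin. No replica ansatz is used.

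## 1. Introduction

Frustrated magnets retain much of their entropy far below the exchange scale. A magnetic field can remove this entropy, which makes them candidates for refrigeration by the magnetocaloric effect (MCE) [1]. The same mechanism operates in isolated Ising clusters built from triangles or tetrahedra [2–4].

Random interactions are a second source of frustration. The two sources meet in the cluster spin glass model [5], where cluster moments interact through infinite-range Gaussian couplings. Frustrated clusters have been studied in this model and in its random-graph versions [6–8].

Zimmer, Mourão, Schmidt, Tumelero and Magalhaes [9] examined the MCE of this model by solving the replica-symmetric equations numerically for small triangular clusters with exchange $J_1$. They found a peak of the isothermal entropy release $-\Delta S$ above the freezing temperature $T_f$. For six spins its height is about 0.24 per spin at field $h=J_1$, and 0.54 at $h=5J_1$. The peak is highest at weak disorder and falls as the disorder grows. This leaves two questions. Does disorder add anything to the effect of geometric frustration alone? And how much entropy can a small field release just above freezing?

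We answer both. Theorem 1 shows that weak disorder strictly increases the low-field MCE for every triangular cluster with at least six spins. Theorem 2 shows that the enhancement factor is unbounded over frustrated clusters. Theorem 3 gives clusters for which $-\Delta S$ does not vanish as $h\to0$, and its corollary brings this release arbitrarily close to the upper bound of $\ln2$ per spin.

Theorem 3 combines two known ideas. First-order transitions produce giant caloric effects [10], and spin glasses with a nonmagnetic single-site state can freeze with a latent heat [11–13]. A glass has no spontaneous magnetization, however, so it is not evident that a uniform field favours it. We prove that it does, and we bound the latent entropy from below without solving for the glass phase.

Section 2 presents the model and its paramagnetic solution, Section 3 contains the magnetocaloric results, and Section 4 concludes.

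## 2. Model and cavity procedure

Consider $N$ identical clusters of $n$ Ising spins. A cluster has moment $M=\sum_i\sigma_i$ and energy $E(\sigma)=\sum_{i<j}J_{ij}\sigma_i\sigma_j+\text{const}$. The constant is chosen so that $\min E=0$. Let $W$ be the number of ground states and $E_1$ the gap. With $x=(M_1,\dots,M_N)$, the Hamiltonian is

$$
H=-JV(x)+\sum_\nu\big(E(\sigma_\nu)-hM_\nu\big),\qquad V(x)=\frac1{\sqrt N}\sum_{\nu<\nu'}g_{\nu\nu'}M_\nu M_{\nu'},\tag{1}
$$

where the $g_{\nu\nu'}$ are independent standard Gaussians. Below, $z$ is a standard Gaussian, $k_B=1$, $\theta=J/T$ and $b=h/T$.

Put $\phi_N=(T/N)\,\mathbb E\ln Z$. Its limit $\phi$ exists [14] and is convex in $T$. The entropy per cluster is $S=\partial_T\phi$, and $-\Delta S=S(T,0)-S(T,h)$. Gaussian concentration gives

$$
\mathbb P\big(|\ln Z-\mathbb E\ln Z|>Nt\big)\le2e^{-Nt^2/(\theta^2n^4)}.\tag{2}
$$

For replicas $x^1,x^2,\dots$ drawn from the Gibbs measure $\langle\cdot\rangle$, let $R_{ab}=x^a\cdot x^b/N$. We use the identities

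$$
\frac1N\mathbb E\langle V\rangle=\frac\theta2\Big(\mathbb E\langle R_{11}^2-R_{12}^2\rangle+O(N^{-1})\Big),\tag{3}
$$

$$
\partial_h\phi_N=b\,\mathbb E\langle R_{11}-R_{12}\rangle+O(b^3).\tag{4}
$$

The constants in the error terms depend only on $n$. Equation (3) is Gaussian integration by parts.

Equation (4) is Fischer's relation [15]. To derive it, reverse whole clusters at random. This leaves the law of the couplings and the overlaps unchanged, and turns the field into $\epsilon_\nu b$ with independent signs $\epsilon_\nu$. Let $m(t)$ be $\langle M_\nu\rangle$ as a function of the reduced field $t$ on cluster $\nu$. Averaging $\epsilon_\nu m(\epsilon_\nu b)$ over $\epsilon_\nu$ gives

$$
\tfrac12[m(b)-m(-b)]=\tfrac b2[m'(b)+m'(-b)]+O(b^3).
$$

Since $m'$ is the thermal variance of $M_\nu$, (4) follows. Equations (2)–(4) also hold when the configurations are restricted by any condition on the $|M_\nu|$.

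**Weak disorder.** Until Section 3.4, all bonds equal $J_1$ and we take $J_1\to\infty$ at fixed $J$ and $T$. Let $\mu$ be the law of $M$ in a uniformly chosen ground state. We assume that $|M|$ is not constant under $\mu$. Define

$$
\Xi_\kappa(b)=\sum_M\mu(M)e^{\kappa M^2+bM},\qquad \mu_\kappa(M)=\frac{\mu(M)e^{\kappa M^2}}{\Xi_\kappa(0)}.
$$

Let $v(\kappa)$ and $K(\kappa)$ be the variance and kurtosis of $\mu_\kappa$, and let $v_0=v(0)$. Then $v'=\operatorname{Var}(M^2)=(K-1)v^2>0$. We also write

$$
F(u)=\ln\Xi_{\theta^2u/2}(0)-\frac{\theta^2u^2}4,\qquad F'(u)=\frac{\theta^2}2\big[v(\theta^2u/2)-u\big].
$$

The zero-field pressure, with an auxiliary parameter $\lambda$, is the convex function

$$
p(\theta,\lambda)=\lim_N\frac1N\mathbb E\ln\sum_x\mu^{\otimes N}(x)\,e^{\theta V(x)+\lambda|x|^2}.
$$

Panchenko [14, Theorems 1 and 2] proved that $p=\max_u\{p[u]+\lambda u\}$, where $p[u]$ is the limiting pressure at $\lambda=0$ and fixed $R_{11}=u$. His formula makes $p[u]$ upper semicontinuous. It also contains Guerra's bound [16]: for $0\le q\le u$ and every real $\kappa'$,

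$$
p[u]\le\frac{\theta^2}4(u-q)^2-\kappa'u+\mathbb E\ln\Xi_{\kappa'}(\theta\sqrt q\,z).\tag{5}
$$

Taking $q=0$ and $\kappa'=\theta^2u/2$ gives $p[u]\le F(u)$.

Call $\theta$ *paramagnetic* if $p$ is differentiable at $(\theta,0)$ and $\partial_\theta p=\theta\bar q^2/2$, where $\bar q=\partial_\lambda p$. By (3), this says that there is no first-order transition at $\theta$ and that the glass order parameter vanishes. Let $(0,\theta_f)$ be the largest interval of paramagnetic points starting at zero, and put $T_f=J/\theta_f$.

**Lemma 1.** *For $T>T_f$, the number $\kappa=\theta^2\bar q/2$ is continuous and strictly increasing in $\theta$, and*

$$
\bar q=v(\kappa),\qquad\theta^2=\frac{2\kappa}{v(\kappa)},\qquad p(\theta,0)=F(\bar q).\tag{6}
$$

*Moreover, as $h\to0$ and $J_1\to\infty$, in any order,*

$$
\phi(T,h)-\phi(T,0)=\frac{h^2}{2T}\big(\bar q+o(1)\big).\tag{7}
$$

*Proof.* Up to the constant $\ln W$, the pressure of the full model differs from $p$ by at most $n|b|+Ce^{-E_1/T}$, locally uniformly in $(\theta,\lambda)$. The field term is immediate. For the other term, admit excited states one cluster at a time. Given the other clusters, the local field is Gaussian with variance at most $\theta^2n^2$. The ground states contribute at least $We^{-|\lambda|n^2}$, by symmetry. The excited states contribute on average at most $2^ne^{-E_1/T+\theta^2n^4/2+|\lambda|n^2}$. Now use $\ln(1+t)\le t$.

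Convexity and differentiability therefore give convergence of the gradient. With (2), differentiability in $\lambda$ makes $R_{11}$ concentrate at $\bar q$. Equation (3) then gives

$$
\mathbb E\langle|R_{11}-\bar q|+|R_{12}|\rangle\to0\tag{8}
$$

when $N\to\infty$ is followed by $(h,1/J_1)\to(0,0)$. Integrating (4) proves (7).

For (6) we use the cavity interpolation [17] at $h=0$ and $J_1=\infty$. Multiply the couplings of the last cluster by $\sqrt t$, and add $(1-t)\kappa M_N^2$ to the exponent. For a function $f$ of replicas, integration by parts writes $\frac d{dt}\mathbb E\langle f\rangle_t$ as a finite sum. Up to $O(1/N)$, each term is the average of $f$ times a bounded factor times either $R_{aa}-\bar q$ or $R_{ab}$ with $a\ne b$.

For $f\ge0$ the derivative is bounded by $C\,\mathbb E\langle f\rangle_t$, so (8) extends from $t=1$ to all $t$. For $f=M_N^2$ the derivative then tends to zero. At $t=0$ the law of $M_N$ is $\mu_\kappa$, so $\bar q=v(\kappa)$.

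The gradient of a convex function is continuous where it exists, so $\kappa(\theta)$ is continuous. It is injective because $\theta^2=2\kappa/v(\kappa)$, and it tends to zero with $\theta$. Hence it is strictly increasing. Finally, $p$ and $F(\bar q)$ both vanish at $\kappa=0$ and have the same derivative $(v-\kappa v')/2$. ∎

The next lemma locates $T_f$ under the condition

$$
s\mapsto\ln\Xi_0(\sqrt s)\ \text{ is concave on }[0,\infty).\tag{C}
$$

Conditions of this type, and their sub-Gaussian consequences, appear in [18]. The second-moment step below follows the method of [19].

**Lemma 2.** *One always has $T_f\le n^2J$. Under (C), $K(\kappa)<3$ for all $\kappa>0$, and*

$$
T_f=Jv(\kappa_f),\qquad\text{where }\ 2\kappa_fv(\kappa_f)=1.\tag{9}
$$

Equation (9) is the de Almeida–Thouless condition used in [9].

*Proof.* **Step 1: consequences of (C).** For $M\sim\mu_\kappa$, the variable

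$$
X=2\kappa M+\sqrt{2\kappa}\,z
$$

has density proportional to $e^{-X^2/4\kappa}\,\Xi_0(X)$. Let $Y$ be the centred Gaussian with the same variance. The logarithm of the ratio of their densities is a nonconstant concave function of $s=X^2$. The two laws have equal mass and equal mean of $s$. Hence the difference of the densities has the sign pattern $-,+,-$ as $s$ increases.

Given a strictly convex $f(s)$, subtract the affine function that agrees with it at the two crossings. This shows that $\mathbb Ef(X^2)<\mathbb Ef(Y^2)$. The choices $f=s^2$ and $f=\cosh(t\sqrt s)$ give

$$
K(\kappa)<3,\qquad\Xi_\kappa(t)<\Xi_\kappa(0)\,e^{v(\kappa)t^2/2}\quad(t\ne0).\tag{10}
$$

For $\kappa\le\kappa_f$ we obtain $\kappa v'/v<2\kappa v\le1$. Thus $\theta(\kappa)=\sqrt{2\kappa/v}$ increases strictly on $(0,\kappa_f]$.

**Step 2: upper bound.** We treat two cases.

(a) Suppose $\theta n^2<1$. Since $v'\le n^4/4$, the function $F$ is strictly concave. Let $\bar q$ be its maximizer and $\kappa=\theta^2\bar q/2$, so that $\bar q=v(\kappa)$.

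(b) Suppose (C) holds and $\theta=\theta(\kappa)$ with $\kappa<\kappa_f$. Put $\bar q=v(\kappa)$. The monotonicity of $\theta(\cdot)$ gives $F'>0$ on $[0,\bar q)$. For $u>\bar q$, use (5) with $q=u-\bar q$ and $\kappa'=\kappa$. By (10),

$$
p[u]<\frac{\theta^2\bar q^2}4-\kappa u+\ln\Xi_\kappa(0)+\kappa(u-\bar q)=F(\bar q).
$$

In both cases $p[u]\le F(\bar q)$, with strict inequality unless $u=\bar q$.

**Step 3: lower bound.** Restrict the sum defining $p(\theta,0)$ to $|R_{11}-\bar q|\le\eta$, and call it $Z^\eta$. Changing measure to $\mu_\kappa$ gives

$$
\mathbb EZ^\eta=e^{NF(\bar q)+O(\eta N+1)},\qquad
\frac{\mathbb E(Z^\eta)^2}{(\mathbb EZ^\eta)^2}\le e^{O(\eta N+1)}\,\mathbb E_{\mu_\kappa}\Big[\mathbf 1_{R_{22}\le\bar q+\eta}\,e^{N\theta^2R_{12}^2/2}\Big].
$$

The last expectation is over two independent configurations. We have $\mathbb E_{\mu_\kappa}e^{tM}\le e^{\alpha t^2/2}$, with $\alpha=n^2$ in case (a) and $\alpha=\bar q$ in case (b). In both cases $\theta^2\alpha\bar q<1$.

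Write $e^{N\theta^2R_{12}^2/2}=\mathbb E_ze^{\theta z\,x^1\cdot x^2/\sqrt N}$ and average over $x^1$ first. For small $\eta$, this bounds the last expectation by $[1-\theta^2\alpha(\bar q+\eta)]^{-1/2}$. The Paley–Zygmund inequality and (2) now give $p\ge F(\bar q)-O(\sqrt\eta)$.

Thus $p(\theta,0)=F(\bar q)$ on an open interval of $\theta$, and stationarity of $F$ gives $\partial_\theta p=\theta\bar q^2/2$. The maximizer $u$ is unique, so $\partial_\lambda p=\bar q$. These values of $\theta$ are paramagnetic.

**Step 4: the endpoint.** Assume (C), and suppose that $\theta_f>\theta(\kappa_f)$. For $\theta$ between these two values, Lemma 1 gives $\theta\bar q=\sqrt{2\kappa v}>1$ and $p[\bar q]=F(\bar q)$. Expanding (5) at $u=\bar q$ and $\kappa'=\kappa-\theta^2q/2$ yields

$$
p[\bar q]\le F(\bar q)+\tfrac14\theta^2q^2(1-\theta^2\bar q^2)+O(q^3).
$$

For small $q>0$ this is a contradiction. ∎

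## 3. Results

### 3.1 The disorder-free limit

We consider two families of clusters.

The first consists of the triangle-shaped pieces of the triangular lattice studied in [9], with $n=6,10,15,\dots$ Their bonds split into upward triangles, so a configuration is a ground state whenever no upward triangle is fully aligned. Set one of the three sublattices up and a second one down. The third contains at least two sites and is free. Hence $M$ takes at least three values on the ground states, and $|M|$ is not constant.

The second consists of *stars*: a ring of $k\ge3$ spins, with an extra spin coupled to both ends of each ring bond. Here $n=2k$. The star with $k=3$ is the six-site triangle, and $k=6$ gives the Star of David cluster of [3]. Put $c=\cosh b$. After summing over the extra spins, the ground-state transfer matrix has diagonal entries $1$ and off-diagonal entries $2c$. Therefore

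$$
W\,\Xi_0(b)=(1+2c)^k+(1-2c)^k.\tag{11}
$$

For $k=3$ this equals $14+12\cosh2b$. A field with $T\ll h\ll J_1$ then releases $\frac16\ln(26/6)=0.244$ per spin. The low-field peak reported in [9] is thus already present without disorder.

To isolate the contribution of disorder, we compare the coupled and decoupled systems at the same temperature and field. We use the temperature-averaged entropy change, a standard figure of merit [20]:

$$
\frac1{T_2-T_1}\int_{T_1}^{T_2}(-\Delta S)\,dT=\frac{[\phi(T_1,h)-\phi(T_1,0)]-[\phi(T_2,h)-\phi(T_2,0)]}{T_2-T_1}.\tag{12}
$$

For $J=0$, equation (7) holds with $\bar q=v_0$, so (12) equals $h^2(v_0+o(1))/(2T_1T_2)$.

### 3.2 The role of disorder in the paramagnetic phase

Let $\mathcal E(T_1,T_2)$ be the ratio of (12) to its value at $J=0$, in the limit $h\to0$, $J_1\to\infty$. Let $\mathcal E(T)=\lim_{T_2\downarrow T}\mathcal E(T,T_2)$.

**Theorem 1.** *Take any cluster whose ground states have nonconstant $|M|$, in particular any triangular cluster with $n\ge6$. For every $J>0$ and all $T_f<T_1<T_2$,*

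$$
\mathcal E(T_1,T_2)\ge\frac{\bar q(T_1)}{v_0}>1.
$$

*For $T>T_f$, with $\kappa$ given by (6),*

$$
\mathcal E(T)=\frac{v(\kappa)}{v_0}\,\frac{1+y}{1-y},\qquad y=\kappa v(\kappa)\,[K(\kappa)-1]\in(0,1],\tag{13}
$$

*where $y=1$ means $\mathcal E=\infty$.*

*Proof.* Put $\theta_i=J/T_i$ and $\bar q_i=\bar q(T_i)$. Equations (7) and (12) give

$$
\mathcal E(T_1,T_2)=\frac{\theta_1\bar q_1-\theta_2\bar q_2}{v_0(\theta_1-\theta_2)}.
$$

By Lemma 1 and $v'>0$, we have $\bar q_1>\bar q_2>v_0$. This proves the inequality.

Next, $\theta=\sqrt{2\kappa/v}$ and $\theta\bar q=\sqrt{2\kappa v}$. Their logarithmic derivatives in $\kappa$ are $(1-y)/2\kappa$ and $(1+y)/2\kappa$. Since $\theta$ increases with $\kappa$, we have $y\le1$. Dividing the two derivatives gives (13). ∎

The two factors in (13) have distinct origins. The network selects ground states of larger moment, which gives $v/v_0$. This selection weakens on heating, so the susceptibility falls faster than the Curie law, which gives the second factor. The theorem concerns $h\ll T$. It is compatible with the decrease found in [9] for fields much larger than $T_f$.

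### 3.3 The role of cluster size

**Theorem 2.** *For every star, $T_f$ is given by (9) and*

$$
\mathcal E_f:=\lim_{T\downarrow T_f}\mathcal E(T)=\frac{v(\kappa_f)}{v_0}\,\frac{K(\kappa_f)+1}{3-K(\kappa_f)}.\tag{14}
$$

*For the six-site triangle, $T_f\simeq2.597J$ and $\mathcal E_f\simeq2.45$. As $n\to\infty$,*

$$
T_f\sim\tfrac23nJ,\qquad\mathcal E_f\sim\tfrac23n.
$$

*Proof.* We first check (C), which says that $(\ln\Xi_0)'(b)/b$ is nonincreasing for $b>0$. Let $r=(2c-1)/(2c+1)$, which increases with $b$ from $1/3$ towards $1$. From (11),

$$
\frac{(\ln\Xi_0)'(b)}b=\frac k2\,\frac{\tanh(b/2)}b\,(3-r)\,\Gamma(r),\qquad\Gamma(r)=\frac{1-(-r)^{k-1}}{1+(-r)^k}.
$$

The factor $\tanh(b/2)/b$ decreases. For odd $k$, so does

$$
\Gamma=1-\frac{r^{k-1}}{1+r+\dots+r^{k-1}}.
$$

For even $k\ge4$, we have $\Gamma=1+r^{k-1}(1-r)/(1+r^k)\ge1$ and

$$
\Gamma'\le\max_{0\le r\le1}r^{k-2}(k-1-kr)=(1-2/k)^{k-2}\le\tfrac14.
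$$

Hence $[(3-r)\Gamma]'\le\frac34-1<0$. This proves (C) for all $k$. Lemma 2 applies, and $y=(K-1)/2$ at $\kappa_f$, so (14) follows from (13).

For $k=3$, let $P=\mu_{\kappa_f}(|M|=2)$. Then $v(\kappa_f)=4P$, $K=1/P$ and $v_0=24/13$. Equation (9) becomes

$$
\frac P{1-P}=\frac67\,e^{1/(2P)},
$$

whose root is $P\simeq0.6493$. Thus $T_f=4PJ$ and $\mathcal E_f=\dfrac{13P}6\,\dfrac{1+P}{3P-1}\simeq2.45$.

For large $k$, put $\hat v=2k/3$, so that $v_0=\hat v\,\Gamma(1/3)\sim\hat v$. Write $\kappa=a/(2\hat v)$ with $a\in[\frac14,\frac34]$. We apply Laplace's method to the variable

$$
\xi=\sqrt{\hat v}\,X=aM/\sqrt{\hat v}+\sqrt a\,z,
$$

with $X$ as in Lemma 2. The function $\ln[(1+2\cosh t)/3]$ equals $t^2/3-t^4/36+O(t^6)$. It is also at most $t^2/3$ for all $t$, by comparison of power series. The remaining factor $1+(-r)^k$ in (11) is at most 2, and is exponentially close to 1 for $|t|\le1$.

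The density of $\xi$ therefore has uniformly Gaussian tails. For $|\xi|\le\sqrt{\hat v}$ it is proportional, up to exponentially small corrections, to

$$
\exp\Big[-\frac{1-a}{2a}\,\xi^2-\frac{\xi^4}{16k}+O(\xi^6/k^2)\Big].
$$

Its variance is $a/(1-a)+O(k^{-1})$, and its fourth cumulant is $-\frac3{2k}\big(\frac a{1-a}\big)^4+O(k^{-2})$. Removing the independent Gaussian $\sqrt a\,z$ gives

$$
v(\kappa)=\frac{\hat v}{1-a}\big(1+O(k^{-1})\big),\qquad3-K(\kappa)=\frac3{2k(1-a)^2}+O(k^{-2}).
$$

Equation (9) forces $a\to\frac12$. Hence $v(\kappa_f)\sim2v_0$ and $3-K(\kappa_f)\sim6/k$, and (14) gives $\mathcal E_f\sim4k/3$. ∎

### 3.4 Entropy release at a first-order freezing transition

We now keep the intracluster couplings finite. Call a cluster *compensated* if all its ground states have $M=0$. Let $D(M)$ be the lowest energy at moment $M$, and $w(M)$ the number of states attaining it. Put

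$$
d=\min_{M\ne0}\frac{D(M)}{M^2}>0,\qquad w_*=\max_{M\ne0}w(M).
$$

For a step function $Q$ from $\mathbb R$ to the allowed moments, with $\mathbb E\,zQ(z)>0$, define

$$
J_Q=\frac{\mathbb E\,D(Q(z))}{(\mathbb E\,zQ(z))^2}.
$$

For $0<\rho\le1$, choose $t\ge0$ with $\mathbb P(|z|>t)=\rho$, and define

$$
\gamma(\rho)^2=\mathbb E\,z^2\mathbf 1_{|z|>t}=\rho+\sqrt{2/\pi}\;t\,e^{-t^2/2}.
$$

The function $\gamma$ increases strictly from $0$ to $1$.

**Theorem 3.** *Take a compensated cluster with $W>w_*$, and let $\rho\in(0,1)$ satisfy $\gamma(\rho)J_Q<d$ for some $Q$. All small $\rho$ qualify. Put $\Lambda=\rho\ln(W/w_*)$. For every $\delta>0$ there are $J,c_0,h_0>0$ and a temperature $T_*>0$, which can be taken arbitrarily small, with the following properties.*

*(i) At $h=0$ the system freezes by a first-order transition at $T_*$. For large $N$, $\mathbb E\langle R_{12}^2\rangle$ is at most $\delta$ just above $T_*$, and at least $\rho^2$ below it.*

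*(ii) For every $0<h<h_0$ and every $T\in(T_*,\,T_*+c_0h^2)$,*

$$
S(T,0)-S(T,h)\ge\Lambda-\delta.
$$

*Proof.* Let sector $A$ contain the configurations in which at most $\rho N$ clusters have $M_\nu\ne0$, and let $B$ be its complement. Subscripts denote quantities restricted to a sector at finite $N$. The symbol $o(1)$ refers to $N\to\infty$.

**Step 1: the threshold at zero temperature.** Complete $(g_{\nu\nu'}/\sqrt N)$ to a matrix $\mathsf G$ of the Gaussian orthogonal ensemble. Its diagonal tends uniformly to zero, so $V(x)=\frac12x\cdot\mathsf Gx+o(|x|^2)$.

For unit vectors $x,x'$, the increment of $\frac12x\cdot\mathsf Gx$ has variance $(1-(x\cdot x')^2)/N\le|x-x'|^2/N$. The Sudakov–Fernique inequality [21] therefore bounds its expected maximum over any set of unit vectors by that of $\zeta\cdot x/\sqrt N$, where $\zeta$ is a standard Gaussian vector. Together with Gaussian concentration, this gives, for each $\eta>0$,

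$$
V(x)\le(\gamma(\rho)+\eta)|x|^2\qquad\text{for all }x\in A,\tag{15}
$$

outside an event of exponentially small probability. That event contributes only $o(1)$ below. The same argument with $\rho=1$ gives $V(x)\le(1+\eta)|x|^2$ for all $x$.

Let

$$
G(J)=\lim_N\frac1N\mathbb E\max_x\Big[JV(x)-\sum_\nu D(M_\nu)\Big]=\lim_{T\downarrow0}\phi(T,0).
$$

This function is continuous and nondecreasing, and it vanishes for $J<d$.

For a lower bound, round the top unit eigenvector $\mathbf e$ of $\mathsf G$, as in [22], by setting $M_\nu=Q(\sqrt N\,\mathbf e_\nu)$. The top eigenvalue tends to 2, and $\mathbf e$ is uniform on the sphere. Hence the component of $x$ along $\mathbf e$ contributes $N(\mathbb E\,zQ)^2+o(N)$ to $V$. The orthogonal component contributes $o(N)$, because the other eigenvectors are Haar distributed and the other eigenvalues have mean $o(1)$. Thus $G(J)>0$ for $J>J_Q$.

Consequently $J_c=\max\{J:G(J)=0\}$ lies in $[d,J_Q]$. Fix $J_+>J_Q$ and $a>0$ with $\gamma(\rho)J_+<(1-2a)d$. The estimates in Steps 2 and 3 are uniform for $J\in[d,J_+]$.

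**Step 2: sector $A$ has high entropy and small susceptibility.** Let $U=\sum_\nu E(\sigma_\nu)$. Since $|M|\le M^2\le E/d$, equation (15) gives $H\ge\frac32aU$ on $A$ whenever $|h|\le ad/2$. The products of cluster ground states give $Z_A\ge W^N$. Hence

$$
S_A=\frac1N\mathbb E\big(\ln Z_A+\langle H\rangle_A/T\big)\ge\ln W-o(1).\tag{16}
$$

By Jensen's inequality,

$$
\frac{a\langle U\rangle_A}{2T}\le\ln\langle e^{aU/2T}\rangle_A\le N\ln\Big(\frac1W\sum_\sigma e^{-aE(\sigma)/T}\Big)\le N2^ne^{-aE_1/T}.
$$

As $NR_{11}\le U/d$, it follows that

$$
\frac1T\mathbb E\langle R_{11}\rangle_A\le\tau(T)+o(1),\qquad\tau(T)=\frac{2^{n+1}}{ad}e^{-aE_1/T}.\tag{17}
$$

**Step 3: sector $B$ has low entropy.** Equation (3) and $V\le(1+\eta)n^2N$ give

$$
\mathbb E\langle R_{11}^2-R_{12}^2\rangle_B\le2n^2T/J+o(1).\tag{18}
$$

For two replicas,

$$
N^{-2}|x^1-x^2|^2\,|x^1+x^2|^2=(R_{11}+R_{22})^2-4R_{12}^2\le2(R_{11}^2+R_{22}^2-2R_{12}^2).
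$$

So, after the better choice of a global sign, the replicas differ on a mean fraction at most $(8n^2T/J)^{1/2}+o(1)$ of the clusters.

For fixed couplings the replicas are independent, so the entropy of $x^1$ equals its conditional entropy given $x^2$. The global sign costs at most $\ln2$. Fano's inequality, applied to each coordinate, then shows that the entropy of $x$ per cluster tends to zero with $T$.

Given $x$, the clusters are independent, and the entropy of cluster $\nu$ tends to $\ln w(M_\nu)$ as $T\to0$. In $B$, more than $\rho N$ of these degeneracies are at most $w_*$. Therefore

$$
S_B\le\ln W-\Lambda+\omega(T)+o(1),\tag{19}
$$

where $\omega(T)\to0$ as $T\to0$. The error terms in (16) and (19) are uniform in $T$.

**Step 4: the transition at zero field.** Put $\chi=\rho d/(4n^2J_+^2)$. Choose $T_0$ so small that $\omega\le\min(\delta,\Lambda/2)$ and $\tau\le\chi/2$ on $(0,T_0]$. Then choose $J\in(J_c,J_+)$ with $0<G(J)<\Lambda T_0/4$.

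Let $\Psi_N=\phi_B-\phi_A$. By (2), the sign of $\Psi_N$ selects the dominant sector whenever $\Psi_N$ stays away from zero. Also $|\partial_T\Psi_N|\le n\ln2$.

At $T=h=0$ we have $\phi_A\to0$, so $\Psi_N\to G(J)$. By (16) and (19), $\partial_T\Psi_N(T,0)\le-\Lambda/3$ on $(0,T_0]$ for large $N$. Thus $\Psi_N(\cdot,0)$ has a unique zero $T_N$, which stays in a compact subinterval of $(0,T_0)$.

Let $T_*$ be any subsequential limit of $T_N$. The limiting entropy is at most $\ln W-\Lambda/2$ below $T_*$, and at least $\ln W$ on $(T_*,T_0)$. This determines $T_*$ uniquely. Hence $T_N\to T_*$ and $\Psi_N(T_*,0)\to0$, and the entropy jumps at $T_*$.

In $A$ we have $\mathbb E\langle R_{12}^2\rangle\le n^2\,\mathbb E\langle R_{11}\rangle$. In $B$ we have $R_{11}\ge4\rho$, since the moments are even. If $T_0$ is small enough, (17) and (18) now give (i).

**Step 5: the field favours the glass.** At $T=T_*$,

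$$
\phi_B(T_*,h)\ge\phi_B(T_*,0)-nh\ge T_*\ln W-nh-o(1).
$$

On the other hand, $\phi_B=T_*S_B-\mathbb E\langle H\rangle_B/N$, where $S_B\le\ln W$ and $U\ge\rho dN$ on $B$. For $0\le h\le\rho d/(4n)$ this yields

$$
\frac JN\mathbb E\langle V\rangle_B\ge\rho d-2nh-o(1)\ge\frac{\rho d}2-o(1).
$$

The Frobenius norm satisfies $\|x^1(x^1)^{\mathsf T}-x^2(x^2)^{\mathsf T}\|\le2n\sqrt N\,|x^1-x^2|$. Squaring and averaging gives

$$
\langle R_{11}^2-R_{12}^2\rangle\le4n^2\langle R_{11}-R_{12}\rangle.
$$

Combining these bounds with (3), we find $\mathbb E\langle R_{11}-R_{12}\rangle_B/T_*\ge\chi-o(1)$. In sector $A$ the same quantity is at most $\chi/2+o(1)$, by (17) and $\langle R_{12}\rangle\ge0$. Integrating (4) in each sector gives

$$
\Psi_N(T_*,h)\ge\frac{\chi h^2}4-O(h^4/T_*^3)-o(1)\ge\frac{\chi h^2}5-o(1)
$$

for all $h$ below some $h_0>0$.

Take $c_0=\chi/(5n\ln2)$, and reduce $h_0$ so that $T_*+c_0h_0^2<T_0$. Throughout the interval $T_*<T<T_*+c_0h^2$, sector $B$ dominates at field $h$ and sector $A$ dominates at zero field. The bounds (16) and (19) pass to the slopes of the limiting free energy on this interval, which proves (ii). ∎

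Decoupled clusters release only $O(h^2)$ at these temperatures, so the enhancement ratio diverges as $h\to0$. It remains to choose the cluster well.

**Corollary.** *For every $\delta>0$ there is a frustrated cluster with purely antiferromagnetic bonds, and a disorder strength $J$, such that every sufficiently weak field $h>0$ gives*

$$
-\Delta S/n>\ln2-\delta
$$

*on an interval of temperatures starting at the freezing temperature $T_*>0$. No Ising system can exceed $\ln2$ per spin.*

*Proof.* Take $n\ge4$ even and couple every pair by $J_{ij}=J_1+\varepsilon(i+j)$. Up to a constant,

$$
E(\sigma)=\tfrac12J_1M^2+\varepsilon M\sum_ii\,\sigma_i.
$$

For small $\varepsilon>0$ the ground states are exactly the $W=\binom n{n/2}$ states with $M=0$. For each $M\ne0$ the second term has a unique minimizer, so $w_*=1$. Also $D(M)=J_1M^2/2+O(\varepsilon)$. The hypothesis of Theorem 3 therefore holds for small $\varepsilon$ as soon as

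$$
\gamma(\rho)<r_Q:=\frac{(\mathbb E\,zQ)^2}{\mathbb E\,Q^2}.\tag{20}
$$

Let $Q(z)$ be twice the integer nearest to $\sqrt n\,z$, cut off at $\pm n$. Then $Q/(2\sqrt n)\to z$ in $L^2$, so $r_Q\to1$. Any fixed $\rho<1$ satisfies (20) for large $n$, and $n^{-1}\ln W\to\ln2$. Theorem 3 gives the lower bound. The upper bound follows from $0\le S\le n\ln2$. ∎

Small clusters already show the effect. In the table, $Q$ is odd, vanishes near zero, and rises by 2 at each listed point. The entries are evaluations of the Gaussian integrals in (20).

| Cluster | Steps of $Q$ | $r_Q$ | $\rho$ | $\gamma(\rho)$ | $-\Delta S/n$ exceeds |
|---|---|---|---|---|---|
| Regular tetrahedron ($\varepsilon=0$, $W=6$, $w_*=4$) | 0.42, 1.26 | 0.918 | 1/3 | 0.904 | 0.033 |
| $n=4$, small $\varepsilon>0$ | 0.42, 1.26 | 0.918 | 1/3 | 0.904 | 0.149 |
| $n=10$, small $\varepsilon>0$ | 0.23, 0.69, 1.15, 1.61, 2.07 | 0.978 | 0.55 | 0.974 | 0.30 |

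At arbitrarily small $h/T_*$, the ten-spin cluster thus exceeds the value 0.24 obtained in [9] at $h=10\,T_f$.

## 4. Conclusion

Random intercluster couplings enhance the low-field MCE of frustrated clusters in two ways. When the ground-state moment fluctuates, the network selects large moments, and the entropy release exceeds its clean value in the entire paramagnetic phase. This holds for triangular clusters of every size $n\ge6$. For stars, the gain at freezing grows linearly with cluster size.

When the ground states are compensated and more degenerate than the magnetic levels, a weak field can trigger first-order freezing and release the latent entropy. For suitable clusters this is almost the whole magnetic entropy, so the bound $\ln2$ per spin is sharp even as $h\to0$.

These results have limits. Theorem 3 is an equilibrium statement at a tuned disorder strength, and its temperature window has width of order $h^2$. It therefore concerns the peak release, not the integrated cooling capacity, and it does not address hysteresis. Its optimal clusters are not pieces of the triangular lattice. Whether the enhancement factor also diverges for large triangular pieces remains open.
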